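\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CH}{\mathrm{CH}}

\title{A short proof of Voisin's nonvanishing theorem\\ for plane curves in their Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Voisin proved that the Beauville component $Z_{d-3}$ of a very general
plane curve of degree $d$ is nonzero modulo algebraic equivalence. We
derive this from Stokes' formula and two explicit computations with
differentials on the curves $y^d=f(x)$. A last section, not needed for
this purpose, shortens the proof of her general theorem on
infinitesimal invariants.
\end{abstract}

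\section{Introduction}

The purpose of this note is to give an elementary proof of a theorem of
Voisin on the cycle of a plane curve in its Jacobian. We work over
$\mathbb{C}$, and all cycles have rational coefficients.

Let $A$ be an abelian variety of dimension $g$, and write $[k]$ for
multiplication by $k$ on $A$. By Beauville's theorem \cite{beauville},
\begin{equation}\label{eqbeauville}
\CH_1(A)=\bigoplus_{j=-1}^{g-1}\CH_1(A)_j,
\qquad [k]_*=k^{j+2}\ \text{ on }\ \CH_1(A)_j .
\end{equation}
The image of a smooth projective curve $C$ under an Abel map
$\iota:C\rightarrow JC$ therefore splits into components $Z_j$.
Modulo algebraic equivalence, they are independent of the base point.

For a very general curve, $Z_1$ is algebraically nontrivial when
$g\geq3$ by Ceresa \cite{ceresa}, and so is $Z_2$ when $g\geq11$ by
Fakhruddin \cite{fakhruddin}. On the other hand, Colombo and van Geemen
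\cite{cvg} showed that a map $C\rightarrow\mathbb{P}^1$ of degree $e$
makes $Z_j$ algebraically trivial for $j\geq e-1$. For a smooth plane
curve of degree $d$, the last component that can survive is thus
$Z_{d-3}$. Ikeda \cite{ikeda} showed that it survives modulo a finer
equivalence relation, and Voisin settled the case of algebraic
equivalence.

\begin{theo}[Voisin {\cite[Theorem 0.6]{voisin}}]\label{main}
For a very general plane curve $C$ of degree $d\geq3$, the class of
$Z_{d-3}$ in $\CH_1(JC)_{d-3}/alg$ is nonzero.
\end{theo}

We know of no other proof for $d\geq5$. The recent results of Shnidman
and Sweeting on plane curves \cite{ss} concern the Gross--Schoen cycle,
which corresponds to $Z_1$.

Voisin first constructs an infinitesimal invariant of cycles modulo
algebraic equivalence \cite[Theorem 0.1]{voisin}. This uses mixed Hodge
theory, the degeneration and splitting of the holomorphic Leray
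spectral sequence, and an analysis of the action of correspondences on
it. She then evaluates the invariant on Ikeda's family of cyclic covers
of the line, by means of the relative Beauville decomposition, Jacobian
rings and Macaulay's theorem.

The proof given in Sections \ref{sec1} and \ref{sec2} uses none of
these tools. Over a small ball, a family of algebraically trivial
$1$-cycles bounds a family of $3$-chains lying on surfaces. Ikeda's
family has $s=d-3$ parameters, and integrating a suitable closed form
over these chains gives an $(s-1)$-form $\gamma_0$ on the ball. Stokes'
formula shows that $\dd u_i\wedge\gamma_0=0$ for coordinates
$u_1,\ldots,u_s$, so $\gamma_0=0$. But $\dd\gamma_0$ is an integral
over the curve itself, and a direct computation shows that it is not
zero.

Several ingredients are borrowed. The use of a bounding chain on a
surface goes back to Griffiths \cite{griffiths}, and to Harris
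\cite{harris} for Jacobians. The family is Ikeda's. The class that we
integrate is Voisin's test element, and the final integral is the one
in \cite[Lemma 2.5]{voisin}. Wedge products of lifted $1$-forms are the
adjoint forms of Collino and Pirola \cite{cp}, developed in
\cite{ikeda}, \cite{pz}, \cite{pr}. Lemma \ref{letorelli} is a special
case of a result of Deligne and Mostow \cite[\S3]{dm}, which we reprove
in a few lines. What we add is the criterion of Proposition
\ref{procrit}, which replaces the theory of the infinitesimal
invariant, and the computation of the adjoint form by logarithmic
differentials in Lemma \ref{leadjoint}.

\section{An obstruction to algebraic equivalence}\label{sec1}

\subsection{Algebraic equivalence in families}

We begin with some standard material. Let $\mathcal{Y}\rightarrow B$ be
a smooth projective morphism, with $B$ smooth, irreducible and
quasi-projective. Let $\mathcal{Z}$ be a cycle of dimension $\dim B+r$
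on $\mathcal{Y}$. We call $\mathcal{Z}$ {\it generically trivial} if its
restriction to the geometric generic fibre is algebraically equivalent
to zero. One has the usual alternative:
\begin{itemize}
\item[$(*)$] If $\mathcal{Z}$ is generically trivial, then
$\mathcal{Z}_b$ is algebraically trivial for every $b\in B$. Otherwise,
$\mathcal{Z}_b$ is algebraically nontrivial for very general $b\in B$.
\end{itemize}
The first assertion is specialization (see \cite[\S20.3]{fulton}). The
second holds because a very general fibre, with its cycle, is obtained
from the geometric generic one by an isomorphism of fields
$\overline{\mathbb{C}(B)}\cong\mathbb{C}$ (see \cite[Lemma 2.1]{vial}).

\begin{lemm}\label{lespread}
Suppose that $\mathcal{Z}$ is generically trivial. Over some ball
$U_0\subset B$ there are smooth projective families $\mathcal{T}$,
$\mathcal{S}$, $\mathcal{E}_a$ (finitely many), of relative dimensions
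$1$, $r+1$, $r$ and with possibly disconnected fibres, morphisms over
$U_0$
$$f:\mathcal{S}\rightarrow\mathcal{T},\qquad
\phi:\mathcal{S}\rightarrow\mathcal{Y}_{U_0},\qquad
\psi_a:\mathcal{E}_a\rightarrow\mathcal{S},$$
and a divisor $\mathcal{D}$ on $\mathcal{T}$, homologous to zero on the
fibres, such that, as cycles,
$$\mathcal{Z}_{U_0}=\phi_*\mathcal{E},\qquad
\mathcal{E}:=f^*\mathcal{D}=\sum_a n_a\psi_{a*}[\mathcal{E}_a],
\qquad n_a\in\mathbb{Q}.$$
\end{lemm}
{\bf Proof.} On the geometric generic fibre $Y$, the cycle is a linear
combination of differences $[W_p]-[W_q]$, where $p,q$ are points of a
smooth connected projective curve $T$, and $W\subset T\times Y$ is a
subvariety of dimension $r+1$ dominating $T$
\cite[Example 10.3.2]{fulton}. Desingularize the varieties $W$ and take
disjoint unions. Then desingularize the components of the pull-backs of
the divisors $p-q$. This gives the required data over
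$\overline{\mathbb{C}(B)}$. They spread out over a variety $B'$ \'etale
over $B$, and a small ball in $B'$ is also a ball in $B$.
\cqfd

\subsection{The criterion}

Let $\mathcal{X}\rightarrow U$ be a smooth projective family. A {\it
family of $k$-chains} $\Gamma$ is a rational combination of
$\mathcal{C}^\infty$ maps $U\times\Delta^k\rightarrow\mathcal{X}$ over
$U$, where $\Delta^k$ is the simplex. Pulling back a complex
$\mathcal{C}^\infty$ form $\alpha$ of degree $p$ and integrating along
$\Delta^k$ gives a $(p-k)$-form $\int_\Gamma\alpha$ on $U$, which is
zero if $p<k$. For a form $\beta$ on $U$, the projection formula and
Stokes' formula read
\begin{equation}\label{eqstokes}
\int_\Gamma\beta\wedge\alpha=\beta\wedge\int_\Gamma\alpha,
\qquad\qquad
\dd\int_\Gamma\alpha=\pm\int_{\partial\Gamma}\alpha
\quad\text{if }\dd\alpha=0,
\end{equation}
with a sign depending only on $p$ and $k$.

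Over a ball, a smooth projective family of curves is differentiably a
product. Triangulating the fibres, we may thus regard a cycle
$\mathcal{E}=\sum n_a\psi_{a*}[\mathcal{E}_a]$, where the
$\mathcal{E}_a$ are such families, as a family of $2$-chains without
boundary. The form $\int_{\mathcal{E}}\alpha$ depends only on the cycle
$\mathcal{E}$, since it is the direct image on $U$ of the current
$\alpha\wedge[\mathcal{E}]$.

\begin{prop}\label{procrit}
Suppose that $\dim B=s\geq1$, that $r=1$, and that $\mathcal{Z}$ is
generically trivial. Let $U_0$ be as in Lemma \ref{lespread}, and let
$U\subset U_0$ be an open set with holomorphic coordinates
$u_1,\ldots,u_s$. If $\Phi_0,\ldots,\Phi_s$ are closed $(s+2)$-forms on
$\mathcal{Y}_U$ such that
$$\Phi_i-u_i\Phi_0\ \text{ has type }(s+2,0)\ \text{ for }1\leq i\leq s,$$
then the $s$-form $\int_{\mathcal{Z}}\Phi_0$ on $U$ is zero.
\end{prop}
{\bf Proof.} The statement is local, so we may take $U$ to be a ball and
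fix a $\mathcal{C}^\infty$ trivialization
$\mathcal{S}_U\cong U\times S$. Contracting $U$ to its centre gives a
homotopy from the family of $2$-chains $\mathcal{E}$ to a constant
family. The latter is a boundary, because $f^*\mathcal{D}$ is
homologous to zero on the central fibre $S$. Hence
$\mathcal{E}=\partial\Gamma$ for a family of $3$-chains $\Gamma$ in
$\mathcal{S}_U$. Consider the $(s-1)$-forms
$$\gamma_i=\int_\Gamma\phi^*\Phi_i,\qquad 0\leq i\leq s.$$

As $\mathcal{S}$ has complex dimension $s+2$, the form
$\phi^*(\Phi_i-u_i\Phi_0)$ can be written
$\dd u_1\wedge\ldots\wedge\dd u_s\wedge\rho_i$ with $\rho_i$ a
$2$-form. Since $\int_\Gamma\rho_i=0$ for degree reasons, the
projection formula gives $\gamma_i=u_i\gamma_0$. Differentiating, we
find
$$\dd u_i\wedge\gamma_0=\dd\gamma_i-u_i\,\dd\gamma_0
=\pm\int_{\mathcal{E}}\phi^*(\Phi_i-u_i\Phi_0)=0,$$
because the $\mathcal{E}_a$ have complex dimension $s+1$ and carry no
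nonzero form of type $(s+2,0)$. Thus $\gamma_0$ is divisible by
$\dd u_1\wedge\ldots\wedge\dd u_s$. Having degree $s-1$, it vanishes,
and $\int_{\mathcal{Z}}\Phi_0=\pm\dd\gamma_0=0$.
\cqfd

\section{Plane curves in their Jacobians}\label{sec2}

\subsection{Closed forms on a family of Jacobians}\label{secbetti}

Let $\mathcal{C}\rightarrow U$ be a smooth projective family of
connected curves $C_t$ over a ball, with a section $o$. Let
$\iota:\mathcal{C}\rightarrow\mathcal{J}$ be the Abel map based at $o$.
We identify all the spaces $H^1(C_t,\mathbb{C})$ with a single space
$H$, with cup product $\langle\,,\rangle$, and all the real tori
$H_1(C_t,\mathbb{R})/H_1(C_t,\mathbb{Z})$ with a single torus
$\mathbb{T}$.

Integration of holomorphic forms gives a diffeomorphism
$U\times\mathbb{T}\cong\mathcal{J}$ respecting the group laws. This is
the Betti trivialization (see for instance \cite[\S2]{cghx}). Since
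periods are holomorphic in $t$, the slices $U\times\{\xi\}$ are complex
submanifolds of $\mathcal{J}$. A class $v\in H$ is a constant $1$-form
on $\mathbb{T}$, and we denote its pull-back to $\mathcal{J}$ by
$\tilde v$. It has the following properties.
\begin{itemize}
\item[(a)] The form $\tilde v$ is closed, satisfies
$[k]^*\tilde v=k\tilde v$, and pulls back to zero on the zero section.
The class of $\iota^*\tilde v$ on each $C_t$ is $v$.
\item[(b)] If $v\in H^{1,0}(C_t)$, then the form $\tilde v$ on
$\mathcal{J}$ has type $(1,0)$ at every point of $JC_t$.
\end{itemize}
Property (a) is clear. For (b), the tangent space of $\mathcal{J}$ is
the sum of two complex subspaces, tangent to the fibre and to the
slice. The form $\tilde v$ is $\mathbb{C}$-linear on the first and zero
on the second.

\subsection{Differentials on Ikeda's family}

Theorem \ref{main} is obvious for $d=3$, where $Z_0=[JC]$. Assume from
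now on that $s:=d-3\geq1$. Put $t_0=1$, and let
$B\subset\mathbb{C}^s$ be the set of $t=(t_1,\ldots,t_s)$ such that
$0,t_0,\ldots,t_s$ are distinct. The affine equation
$$y^d=x(x-t_0)(x-t_1)\cdots(x-t_s)$$
defines a family $\mathcal{C}\rightarrow B$ of smooth projective plane
curves of degree $d$, with the section $o=\{x=y=0\}$. The map $x$ is
totally ramified over $0,t_0,\ldots,t_s,\infty$. At the finite
ramification points, $y$ is a local coordinate on $C_t$. At infinity,
the functions $w=1/x$ and $z=y/x$ satisfy
$z^d=w\prod_{i=0}^s(1-t_iw)$. So $z$ is a local coordinate there, and
$x$, $y$ have poles of orders $d$, $d-1$.

We work over an arbitrary ball $U\subset B$. Let $\zeta$ be a primitive
$d$-th root of unity and $\sigma(x,y)=(x,\zeta y)$. For $0<k<d$, let
$H_k\subset H$ be the eigenspace of $\sigma^*$ for the eigenvalue
$\zeta^{-k}$; it does not depend on $t$. The cup product puts $H_k$ and
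$H_{d-k}=\overline{H_k}$ in duality, and all other pairs of eigenspaces
are orthogonal. The usual basis of holomorphic forms on the plane curve
$C_t$ is
$$x^a\,\dd x/y^k,\qquad 0\leq a\leq k-2,\quad k\leq d-1.$$
Hence $H_k$ has Hodge numbers $h^{1,0}=k-1$ and $h^{0,1}=d-k-1$. In
particular $\dim H_k=s+1$, and for every $t\in U$,
\begin{equation}\label{eqhodge}
H_{d-1}\subset H^{1,0}(C_t),\qquad
H_2\cap H^{1,0}(C_t)=\mathbb{C}\,\mu(t),\quad
\text{where }\mu(t):=[\dd x/y^2].
\end{equation}

\begin{lemm}\label{letorelli}
At every point of $U$, the classes
$\mu,\partial\mu/\partial t_1,\ldots,\partial\mu/\partial t_s$ form a
basis of $H_2$.
\end{lemm}
{\bf Proof.} Differentiating periods under the integral sign shows that
$\partial\mu/\partial t_i$ is the class of the differential of the
second kind $\frac{2}{d}\frac{\dd x}{(x-t_i)y^2}$. A linear relation
therefore gives a rational function $F$ on $C_t$ with
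$$\dd F=\Big(a_0+\sum_{i=1}^s\frac{a_i}{x-t_i}\Big)\frac{\dd x}{y^2}.$$
Replacing $F$ by an eigencomponent, we may assume
$\sigma^*F=\zeta^{-2}F$. The poles of $F$ lie over $t_1,\ldots,t_s$ and
have order at most $2$, so $y^2F$ is a polynomial in $x$. Its pole at
the point at infinity of $C_t$ has order at most $2(d-1)<2d$, so its
degree is at most $1$. It vanishes at $x=0$ and at $x=1$. Hence $F=0$,
and all the $a_i$ are zero.
\cqfd

Fix a basis $\omega_0,\ldots,\omega_s$ of $H_{d-1}$. By (a), (b) and
(\ref{eqhodge}), the forms $\tilde\omega_j$ on $\mathcal{J}_U$ are
closed and of type $(1,0)$, hence holomorphic. Put
$$\Psi=\tilde\omega_0\wedge\ldots\wedge\tilde\omega_s.$$

\begin{lemm}\label{leadjoint}
There is a nowhere vanishing function $\lambda$ on $U$ such that
$$\iota^*\Psi=\lambda(t)\,\dd t_1\wedge\ldots\wedge\dd t_s\wedge
\frac{\dd x}{y^2}.$$
\end{lemm}
{\bf Proof.} On the total space $\mathcal{C}_U$, consider the $1$-forms
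$$\theta_i=y\;\dd\log\frac{x-t_i}{x},\qquad 0\leq i\leq s.$$
On the affine part, each of the functions $x$, $x-t_i$ is locally
either a unit or $y^d$ times a unit. So $\theta_i$ is locally a
constant multiple of $\dd y$ plus $y$ times a holomorphic form. It is
therefore holomorphic there, and $o^*\theta_i=0$. At infinity,
$$\theta_i=-\frac{z\,(t_i\,\dd\log w+\dd t_i)}{1-t_iw}$$
is holomorphic as well, since $w$ is $z^d$ times a unit.

As $\sigma^*\theta_i=\zeta\theta_i$, the restriction of $\theta_i$ to
$C_t$ lies in $H_{d-1}$. It thus equals $\sum_jm_{ij}(t)\omega_j$, with
$m_{ij}$ holomorphic. The holomorphic form
$\theta_i-\sum_jm_{ij}\,\iota^*\tilde\omega_j$ restricts to zero on the
fibres. These are compact and connected, so it comes from $U$. Its
pull-back by $o$ is zero, so it vanishes. Consequently
$$\theta_0\wedge\ldots\wedge\theta_s=\det(m_{ij})\,\iota^*\Psi.$$
Now $\theta_0=\frac{y\,\dd x}{x(x-1)}$, while
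$\theta_i\equiv-\frac{y\,\dd t_i}{x-t_i}$ modulo $\dd x$ for $i\geq1$.
Therefore
$$\theta_0\wedge\ldots\wedge\theta_s
=\frac{y^{s+1}}{y^d}\,\dd t_1\wedge\ldots\wedge\dd t_s\wedge\dd x
=\dd t_1\wedge\ldots\wedge\dd t_s\wedge\frac{\dd x}{y^2}.$$
It follows that $\det(m_{ij})$ vanishes nowhere, and we take its
inverse for $\lambda$.
\cqfd

\subsection{Conclusion of the proof of Theorem \ref{main}}

Note that $s\leq g-1=d(d-3)/2$. Since Vandermonde matrices are
invertible, there are $c_1,\ldots,c_{g+1}\in\mathbb{Q}$ such that
\begin{equation}\label{eqvdm}
\sum_kc_kk^{j+2}=\delta_{js}\qquad\text{for }-1\leq j\leq g-1.
\end{equation}
By (\ref{eqbeauville}), the cycle
$\mathcal{Z}=\sum_kc_k[k]_*\iota_*[\mathcal{C}]$ on the Jacobian
fibration $\mathcal{J}\rightarrow B$ restricts to $Z_s$ on every fibre.

\begin{prop}\label{pronontrivial}
The cycle $\mathcal{Z}$ is not generically trivial.
\end{prop}

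This implies Theorem \ref{main}. Indeed, by $(*)$, it provides one
smooth plane curve of degree $d$ for which $Z_s$ is algebraically
nontrivial. Over the space of all smooth plane curves of degree $d$, use
the map $p\mapsto\mathcal{O}_C(d\cdot p)\otimes\mathcal{O}_C(-1)$ in
place of $\iota$ in the definition of $\mathcal{Z}$. On each fibre this
map is a translate of $[d]\circ\iota$, so the resulting cycle restricts
to $d^{s+2}Z_s$ modulo algebraic equivalence. It is nontrivial on one
fibre, hence on the very general fibre by $(*)$.

\medskip

{\bf Proof of Proposition \ref{pronontrivial}.} Suppose the contrary.
Let $U_0$ be given by Lemma \ref{lespread}, and let $U\subset U_0$ be a
small ball around a point $b$. Let $v_0,\ldots,v_s$ be the basis of
$H_{d-2}$ dual to the basis of $H_2$ given by Lemma \ref{letorelli} at
$b$. The holomorphic functions
$$u_i(t)=\frac{\langle\mu(t),v_i\rangle}{\langle\mu(t),v_0\rangle},
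\qquad 1\leq i\leq s,$$
satisfy $\partial u_i/\partial t_j(b)=\delta_{ij}$, so they are
coordinates on $U$ once $U$ is small enough.

The class $v_i-u_i(t)v_0\in H_{d-2}$ is orthogonal to $\mu(t)$ and to
every $H_k$ with $k\neq2$. By (\ref{eqhodge}) it is orthogonal to
$H^{1,0}(C_t)$, and hence belongs to $H^{1,0}(C_t)$. By (b), the closed
forms
$$\Phi_i=\Psi\wedge\tilde v_i,\qquad 0\leq i\leq s,$$
satisfy the hypothesis of Proposition \ref{procrit}. We conclude that
$\int_{\mathcal{Z}}\Phi_0=0$.

On the other hand, $[k]^*\Phi_0=k^{s+2}\Phi_0$ by (a). So
(\ref{eqvdm}) and Lemma \ref{leadjoint} give
$$\int_{\mathcal{Z}}\Phi_0
=\int_{\mathcal{C}}\iota^*\Psi\wedge\iota^*\tilde v_0
=\lambda(t)\,\langle\mu(t),v_0\rangle\,
\dd t_1\wedge\ldots\wedge\dd t_s.$$
Since $\langle\mu(b),v_0\rangle=1$, this is nonzero at $b$, a
contradiction.
\cqfd

The proof of Theorem \ref{main} is now complete.

\section{Comparison with Voisin's invariant}\label{sec3}

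Proposition \ref{procrit} needs special closed forms, whereas Voisin's
invariant is defined for any family. In this section, which is not used
above, we show that her general theorem also has a short proof. We keep
her idea of lifting the K\"unneth projectors to the total space
\cite[Propositions 1.3 and 1.11]{voisin}, but combine them into a single
operator. The linearity of this operator over the forms on the base
takes the place of the computation in \cite[Lemma 1.10]{voisin}.

Let $\pi:\mathcal{Y}\rightarrow B$ be as in Section \ref{sec1}, of
relative dimension $m$, with $B$ of any dimension. Let $\mathcal{Z}$
have codimension $n$, and let $\xi$ be its Dolbeault class, viewed as a
section of $R^n\pi_*\Omega^n_{\mathcal{Y}}$. We write $L$ both for the
Leray filtration on $H^*(\mathcal{Y})$ and for the filtration on
$R^q\pi_*\Omega^p_{\mathcal{Y}}$ induced by the subsheaves
$\pi^*\Omega_B^j\wedge\Omega_{\mathcal{Y}}^{p-j}$. The spectral
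sequence of the latter has $E_1$ terms
$\Omega_B^j\otimes\mathcal{H}^{p-j,q}$, where the $\mathcal{H}^{p,q}$
are the Hodge bundles. Its differential $d_1$ is the infinitesimal
variation of Hodge structure $\overline\nabla$ \cite[\S5.2]{book}. Fix
an integer $s\geq2$, and let $N^j$ be the kernel of $\overline\nabla$
on $\Omega_B^j\otimes\mathcal{H}^{n-s,n}$.

\begin{theo}[Voisin {\cite[Theorem 0.1]{voisin}}]\label{theoinf}
If $[\mathcal{Z}]\in L^sH^{2n}(\mathcal{Y},\mathbb{Q})$, then
$\xi\in L^s$, and its class in $Gr_L^s$ determines a section
$\delta[\mathcal{Z}]_{alg}$ of $N^s/(\Omega_B\wedge N^{s-1})$. If
moreover $\mathcal{Z}_b$ is algebraically trivial for general $b$, this
section vanishes on a dense Zariski open subset of $B$.
\end{theo}

We use two results of Deligne \cite[4.1.1 and 3.2.13]{deligne}.
\begin{itemize}
\item[(D1)] A monodromy invariant class on a fibre of a smooth
projective family is the restriction of a class on any smooth
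compactification of the total space.
\item[(D2)] If $\overline{\mathcal{Y}}$ is a smooth projective
compactification of $\mathcal{Y}$ with normal crossing boundary $D$,
then $Gr_F^nH^{2n}(\mathcal{Y},\mathbb{C})=
H^n(\overline{\mathcal{Y}},\Omega^n(\log D))$. Hence a class in
$H^{n,n}(\overline{\mathcal{Y}})$ which vanishes in
$H^{2n}(\mathcal{Y},\mathbb{C})$ also vanishes in
$H^n(\mathcal{Y},\Omega^n_{\mathcal{Y}})$.
\end{itemize}

{\bf Proof of Theorem \ref{theoinf}.} Choose a smooth projective
compactification of $\mathcal{Y}\times_B\mathcal{Y}$ on which the two
projections extend to morphisms $p_1,p_2$ to $\overline{\mathcal{Y}}$.
The correspondence acting as multiplication by $k$ on each
$H^k(\mathcal{Y}_b)$ is a monodromy invariant class of type $(m,m)$. By
(D1) and the Hodge decomposition, it is the restriction of the class of
a closed $(m,m)$-form $\eta$ on this compactification. Set
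$$h(\alpha)=p_{2*}(p_1^*\alpha\wedge\eta).$$
This defines compatible operators on $H^{n,n}(\overline{\mathcal{Y}})$
and on the forms on $\mathcal{Y}$. On forms, $h$ preserves types and
commutes with $\dd$, with $\overline\partial$ and with multiplication
by forms on $B$. It therefore acts on both spectral sequences: by the
scalar $k$ on $H^j(B,R^k\pi_*\mathbb{C})$, and by the scalar $p+q-j$ on
$\Omega_B^j\otimes\mathcal{H}^{p-j,q}$. For $r\geq2$, the scalars on
the source and target of $d_r$ differ, so $d_r=0$. The scalars on the
graded pieces of $L$ are distinct, so the eigenspaces of $h$ split $L$.

Let $P(X)=\prod_{k=0}^{2n-s}(X-k)$. The hypothesis gives
$P(h)[\mathcal{Z}]=0$. Applying (D2) to
$P(h)[\overline{\mathcal{Z}}]$, where $\overline{\mathcal{Z}}$ is the
closure of $\mathcal{Z}$, we get $P(h)\xi=0$, that is, $\xi\in L^s$. By
degeneration,
$$Gr_L^sR^n\pi_*\Omega_{\mathcal{Y}}^n=N^s/\mathrm{Im}\,\overline\nabla,
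\qquad
Gr_L^{s-1}R^n\pi_*\Omega_{\mathcal{Y}}^{n-1}
=N^{s-1}/\mathrm{Im}\,\overline\nabla.$$
The map $\overline\nabla$ has square zero and anticommutes with
multiplication by $1$-forms. As $s\geq2$, its image in $N^s$ lies in
$\Omega_B\wedge N^{s-1}$. This defines $\delta[\mathcal{Z}]_{alg}$.

Suppose now that $\mathcal{Z}_b$ is algebraically trivial for general
$b$. By $(*)$, Lemma \ref{lespread} applies. Let $t_l$ be coordinates
on the ball $U_0$. The class of $\mathcal{D}$ in
$H^1(\mathcal{T},\Omega_{\mathcal{T}})$ vanishes in
$H^1(\mathcal{T},\Omega_{\mathcal{T}/U_0})$, so it equals
$\sum_l\dd t_l\wedge e_l$ with
$e_l\in H^1(\mathcal{T},\mathcal{O}_{\mathcal{T}})$. By the projection
formula, we have over $U_0$
$$\xi=\sum_l\dd t_l\wedge\xi_l,\qquad
\xi_l:=\phi_*f^*e_l\in H^0(U_0,R^n\pi_*\Omega_{\mathcal{Y}}^{n-1}).$$
Project this identity to the eigenspaces of $h$ for the eigenvalue
$2n-s$. This does not change $\xi$ modulo $L^{s+1}$, and it sends each
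$\xi_l$ into $L^{s-1}$. Hence $\delta[\mathcal{Z}]_{alg}$ vanishes on
$U_0$. Being a section of a coherent algebraic sheaf, it vanishes on a
dense Zariski open set.
\cqfd

\end{document}
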